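\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\KG{\operatorname{KG}}
\def\ST{\operatorname{ST}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\ran{\operatorname{ran}}
\def\diag{\operatorname{diag}}
\def\me{\mathrm{me}}

\begin{document}

\title{Complements of line graphs and non-maximal entanglement in zero-error communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shared entanglement can increase the number of messages sent without error through a classical channel. Whether a maximally entangled state always achieves the optimum has been asked several times, and we show that the answer is no. There are channels whose one-shot entanglement-assisted zero-error capacity is attained by no maximally entangled state, whatever its dimension and whatever the measurements. The same holds for source coding. In particular, the entanglement-assisted independence and chromatic numbers differ from the quantum independence and chromatic numbers.

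The constructions rest on the description of the colorings of the complement of a line graph as partitions into stars and triangles. The proofs use only elementary linear algebra.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Zero-error communication is governed by two graph parameters: the independence number for channel coding, and the chromatic number for source coding with side information. Toby Cubitt et al.~\cite{CLMW} discovered that the sender and the receiver can beat the independence number if they share an entangled state, and Debbie Leung et al.~\cite{LMMOR} showed that even the asymptotic rate can increase. Their protocols use projective measurements on a maximally entangled state. Protocols of this special form define the {\em quantum} independence and chromatic numbers~\cite{CMNSW,MR}, which are still intensively compared with the classical ones; see, e.g., \cite{CM,La,Ze}.

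Laura Man\v{c}inska and David Roberson~\cite{MR} asked whether this special form is always optimal. The question is also raised, for channel coding and for source coding, by Jop Bri\"et et al.~\cite{BBLPS} and by Cubitt et al.~\cite{CMRSSW}. We answer it in the negative for both tasks, and we do so even when arbitrary measurements are allowed on the maximally entangled state.

The closest earlier result we know of is due to Dan Stahlke~\cite{St}, who built a {\em quantum} channel whose one-shot zero-error capacity requires a non-maximally entangled state. Here the channels are classical, as in the original question. It is also known that maximally entangled states may fail to give the largest violation of a Bell inequality~\cite{JP,VW}, but those results do not concern error-free protocols.

\subsection*{Entanglement-assisted chromatic number}
Let $\rho$ be a positive definite operator on a finite-dimensional Hilbert space. Up to normalization, it is the receiver's half of the shared state. A {\em $\rho$-coloring} of a graph $G$ is a family of positive semidefinite operators $\rho_x^c$, indexed by the vertices $x$ and the colors $c$, such that
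$$\sum_c\rho_x^c=\rho\quad\text{for every vertex $x$},\qquad\rho_x^c\rho_y^c=0\quad\text{for every edge $xy$ and every color $c$}.$$
The {\em entanglement-assisted chromatic number} $\chi^*(G)$ is the smallest number of colors in a $\rho$-coloring, over all $\rho$~\cite{BBLPS}. The shared state is maximally entangled exactly when $\rho$ is a multiple of the identity. We call an $I$-coloring {\em flat}, and we write $\chi_{\me}(G)$ for the smallest number of colors in a flat coloring. Requiring in addition that the $\rho_x^c$ be projections gives the quantum chromatic number $\chi_q(G)$. Thus
$$\chi^*(G)\leq\chi_{\me}(G)\leq\chi_q(G)\leq\chi(G).$$

\begin{theorem}\label{thm:chi}
There is a graph $G$ such that $\chi^*(G)<\chi_{\me}(G)=\chi_q(G)=\chi(G)$.
\end{theorem}

For this graph, entanglement saves a color but maximal entanglement saves nothing. The graph is explicit, and the operator $\rho$ has only two distinct eigenvalues. The proof is given in Section~\ref{sec:chi}.

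\subsection*{Zero-error capacity}
Let $\Gamma$ be the confusability graph of a channel. A {\em $\rho$-code with $N$ messages} is a family of positive semidefinite operators $\rho_j^u$, indexed by $j\in[N]$ and $u\in V(\Gamma)$, such that
$$\sum_u\rho_j^u=\rho\quad\text{for every $j$},\qquad\rho_j^u\rho_k^v=0\quad\text{if $j\neq k$ and $u,v$ are equal or adjacent}.$$
The largest possible $N$, over all $\rho$, is denoted by $\alpha^*(\Gamma)$. It is the number of messages that one use of the channel transmits without error with the help of entanglement~\cite{CLMW}. The restriction to {\em flat} codes, i.e., to $\rho=I$, defines $\alpha_{\me}(\Gamma)$. The further restriction to projections gives the quantum independence number $\alpha_q(\Gamma)$~\cite{MR}. We write $r\Gamma$ for the disjoint union of $r$ copies of $\Gamma$.

\begin{theorem}\label{thm:alpha}
There is a graph $\Gamma$ such that, for every $r\geq 1$,
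$$\alpha_q(r\Gamma)\leq\alpha_{\me}(r\Gamma)\leq(1-10^{-23})\,\alpha^*(r\Gamma).$$
\end{theorem}

The case $r=1$ answers the question. Letting $r$ grow shows that maximally entangled states can lose arbitrarily many messages. We have not tried to optimize the constant. The proof is given in Section~\ref{sec:alpha}, and a consequence for nonlocal games in Section~\ref{sec:rem}.

\subsection*{Stars and triangles}
The Kneser graph $\KG(n,2)$ is the complement of the line graph of $K_n$. Its vertices are the pairs in $[n]$, and disjoint pairs are adjacent. Hamid Reza Daneshpajouh, Fr\'ed\'eric Meunier, and Guilhem Mizrahi~\cite{DMM} study complements of line graphs by viewing their colorings as partitions of an edge set into stars and triangles, which they call {\em $\ST$-partitions}. Their arguments set the centers of the stars aside and exploit how little then remains. We use this idea twice.

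Both theorems come from the false statement ``$\KG(n,2)$ is $(n-3)$-colorable or $K_4$ is $3$-colorable.'' For flat colorings, the second alternative is ruled out by counting, and the first one by an operator version of $\ST$-partitions (Section~\ref{sec:prel}).

With a non-flat $\rho$, the statement can be made true (Section~\ref{sec:partial}). Each of the two graphs is colored on one eigenspace of $\rho$ and borrows some room from the other eigenspace. The difficulty is that a borrower normally needs more dimensions than it colors, so that two eigenspaces cannot lend to each other. Stars remove this obstacle. They color all of $K_n$ except the edges inside a set of ten vertices, and since this set can be placed anywhere, many dimensions can share a single loan.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and elementary properties}
All Hilbert spaces are complex and finite-dimensional. We write $A\leq B$ when $B-A$ is positive semidefinite. The range and the rank of $A$ are $\ran A$ and $\rk A$, and $A$ is {\em supported on} a subspace if $\ran A$ is contained in it. For $A,B\geq 0$, we have $\tr(AB)\geq 0$, and the three conditions $\tr(AB)=0$, $AB=0$, and $\ran A\perp\ran B$ are equivalent. If operators $0\leq A_j\leq I$ have pairwise orthogonal ranges, then $\sum_jA_j\leq I$.

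The positive part $Z_+$ of a Hermitian operator $Z$ on a space of dimension $k$ satisfies $Z\leq Z_+$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pos}
\tr Z_+\leq\sqrt{k\tr(Z^2)}.
\end{equation}

\begin{lemma}\label{lem:polar}
Let $S$ be a linear map between Hilbert spaces such that $S^*S\leq I+A+B$ with $A,B\geq 0$. Then $SS^*\leq I+L+E$ for some $L,E\geq 0$ with $\rk L\leq\rk A$ and $\tr E\leq\tr B$.
\end{lemma}

\begin{proof}
The polar decomposition provides a partial isometry $V$ with $SS^*=VS^*SV^*$. Take $L=VAV^*$ and $E=VBV^*$.
\end{proof}

The next lemma says that a color is used at most once on a clique. The error term, here and in Lemma~\ref{lem:st}, is needed only for Theorem~\ref{thm:alpha}.

\begin{lemma}\label{lem:clique}
Let $0\leq M_1,\ldots,M_k\leq I$ be operators on $\C^D$, and set $\beta=\frac1D\sum_{i\neq j}\tr(M_iM_j)$. Then $\sum_iM_i\leq I+E$ for some $E\geq 0$ with $\tr E\leq D\sqrt{k\beta}$.
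\end{lemma}

\begin{proof}
Define $S\colon(\C^D)^k\to\C^D$ by $S(y)=\sum_iM_i^{1/2}y_i$. Then $SS^*=\sum_iM_i$ and $S^*S=\diag(M_i)+Z$, where $Z$ has blocks $M_i^{1/2}M_j^{1/2}$ for $i\neq j$ and zero diagonal blocks. Since $\tr(Z^2)=D\beta$, the result follows from~\eqref{eq:pos} and Lemma~\ref{lem:polar}, applied with $A=0$ and $B=Z_+$.
\end{proof}

\subsection{Operator $\ST$-partitions}
Let $H$ be a graph with vertex set $[n]$ and with $e(H)$ edges. Denote by $b_e\in\R^n$ the incidence vector of an edge $e$. To a family $M=(M_e)$ of operators on $\C^D$, indexed by the edges of $H$, we associate the operator
$$Q(M)=\sum_eb_eb_e^{\mathsf T}\otimes M_e\qquad\text{on }\C^n\otimes\C^D.$$

When $D=1$ and $M$ is the indicator of a set of edges, $Q(M)$ is the signless Laplacian of that set. Its nonzero eigenvalues are $k+1,1,\ldots,1$ for a star with $k$ edges, and $4,1,1$ for a triangle. So a part of an $\ST$-partition has one large eigenvalue, which plays the role of a center, and all its other eigenvalues are at most $1$. In this form, the description of the color classes survives when they no longer commute.

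\begin{lemma}\label{lem:st}
Suppose that $0\leq M_e\leq I$ for every edge $e$ of $H$, and set $\beta=\frac1D\sum\tr(M_eM_f)$, where the sum is over the ordered pairs of disjoint edges. Then
$$Q(M)\leq I+L+E$$
for some $L,E\geq 0$ with $\rk L\leq D$ and $\tr E\leq D\sqrt{e(H)\beta}$. In particular, $E=0$ if $M_eM_f=0$ whenever $e$ and $f$ are disjoint.
\end{lemma}

\begin{proof}
For $y=(y_e)\in(\C^D)^{e(H)}$, define
$$S(y)=\sum_eb_e\otimes M_e^{1/2}y_e\qquad\text{and}\qquad R(y)=\sum_eM_e^{1/2}y_e.$$
We have $SS^*=Q(M)$. The block $(e,f)$ of $S^*S$ is $|e\cap f|\,M_e^{1/2}M_f^{1/2}$, and that of $R^*R$ is $M_e^{1/2}M_f^{1/2}$. Two distinct edges share at most one vertex, so
$$S^*S=\diag(M_e)+R^*R+Z,$$
where $Z$ has the block $-M_e^{1/2}M_f^{1/2}$ when $e$ and $f$ are disjoint, and zero blocks elsewhere. Now $\diag(M_e)\leq I$, $\rk(R^*R)\leq D$, and $\tr(Z^2)=D\beta$. We conclude with~\eqref{eq:pos} and Lemma~\ref{lem:polar}, applied with $A=R^*R$ and $B=Z_+$.
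\end{proof}

For $H=K_n$, with $J$ the all-ones matrix, we have
\begin{equation}\label{eq:Kn}
\sum_eb_eb_e^{\mathsf T}=(n-2)I+J\geq(n-2)I.
\end{equation}

The following proposition is the simplest use of the lemma, and its proof is the model for the later ones. The equality $\chi_q(\KG(n,2))=n-2$ is due to Pawel Wocjan, Clive Elphick, and Parisa Darbari~\cite{WED}, who derived it from a quantum version of an eigenvalue bound of Willem Haemers~\cite{Ha}. Lemma~\ref{lem:st} has the same spectral flavor, but it does not need projections.

\begin{proposition}\label{prop:kneser}
For $n\geq 3$, we have $\chi_{\me}(\KG(n,2))=n-2$.
\end{proposition}

\begin{proof}
The upper bound comes from an $\ST$-partition of $K_n$ into $n-3$ stars and one triangle. Consider a flat coloring $(M_e^c)$ on $\C^D$ with $t<n$ colors. Lemma~\ref{lem:st} gives $Q(M^c)\leq I+L^c$ with $\rk L^c\leq D$ for each color $c$. Since $tD<nD$, some unit vector $\xi$ lies in the kernel of every $L^c$. By~\eqref{eq:Kn}, we get $n-2\leq\sum_c\langle\xi,Q(M^c)\xi\rangle\leq t$.
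\end{proof}

\section{Partial colorings with a non-flat state}\label{sec:partial}

\subsection{Borrowing dimensions}
The next lemma colors one dimension with few colors, at the price of spilling into an auxiliary subspace. Its input is a strict vector coloring in the sense of David Karger et al.~\cite{KMS}. The way we use it, to let a light part of the state do what it could not do with a flat state, is inspired by Lucien Hardy's paradox~\cite{Hardy}.

\begin{lemma}\label{lem:borrow}
Let $F$ be a graph with vectors $w_x\in\R^d$, for $x\in V(F)$, such that $\|w_x\|^2=\theta$ for every vertex and $\langle w_x,w_y\rangle=-1$ for every edge. Let $t\geq 2$. In some Hilbert space, let $\K$ be a subspace of dimension $d(t-1)$, with projection $\Pi_{\K}$, and let $h$ be a unit vector orthogonal to $\K$. Then there are operators $\sigma_x^c\geq 0$, for $x\in V(F)$ and $c\in[t]$, supported on $\C h\oplus\K$, such that $\sigma_x^c\sigma_y^c=0$ for every edge $xy$ and
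$$\sum_c\sigma_x^c=hh^*+B_x\qquad\text{with}\qquad 0\leq B_x\leq\frac{\theta}{t-1}\,\Pi_{\K}.$$
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_t$ be unit vectors forming a regular simplex in $\R^{t-1}$. They satisfy $\sum_cs_c=0$ and $\sum_cs_cs_c^{\mathsf T}=\frac t{t-1}I$. Identify $\K$ with $\C^d\otimes\C^{t-1}$ and set
$$\sigma_x^c=\frac1t\,(h+w_x\otimes s_c)(h+w_x\otimes s_c)^*.$$
For an edge $xy$, we have $\langle h+w_x\otimes s_c,h+w_y\otimes s_c\rangle=1-1=0$. When we sum over $c$, the cross terms cancel, and we are left with $hh^*+\frac1{t-1}w_xw_x^{\mathsf T}\otimes I$.
\end{proof}

We need two instances of this lemma.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{inst:kg} For $F=\KG(10,2)$, take $w_e=\sqrt{5/2}\,(b_e-\frac15\mathbf 1)$. These vectors lie in a hyperplane of $\R^{10}$ and satisfy $\langle w_e,w_f\rangle=\frac52|e\cap f|-1$. Hence $d=9$ and $\theta=4$. With $t=7$, we get $\dim\K=54$ and $B_e\leq\frac23\Pi_{\K}$.
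\item\label{inst:k4} For $F=K_4$, take $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, and $(-1,-1,1)$. Hence $d=3$ and $\theta=3$. With $t=3$, we get $\dim\K=6$ and $B_y\leq\frac32\Pi_{\K}$.
\end{enumerate}

\subsection{Two graphs borrowing from each other}
The following notation is fixed for the rest of the paper. Set $n=3240$ and
$$F_0=\KG(n,2),\quad t_0=n-3,\qquad\qquad F_1=K_4,\quad t_1=3.$$
Let $F$ be the disjoint union of $F_0$ and $F_1$. Let $\HH=\HH_0\oplus\HH_1$, with $\dim\HH_0=324$ and $\dim\HH_1=54$. Denote by $\Pi_0$ and $\Pi_1$ the projections on the two summands, and set
$$\rho=\Pi_0+\tfrac23\,\Pi_1.$$
We use an extra symbol $0$, to be read as ``left blank.''

\begin{proposition}\label{prop:partial}
For $i\in\{0,1\}$ and $x\in V(F_i)$, there are operators $\rho_x^0,\rho_x^1,\ldots,\rho_x^{t_i}\geq 0$ on $\HH$ with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
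\item\label{sum} $\rho_x^0+\rho_x^1+\cdots+\rho_x^{t_i}=\rho$.
\item\label{proper} $\rho_x^c\rho_y^c=0$ for every edge $xy$ of $F_i$ and every $c\in[t_i]$.
\item\label{blank} $\rho_x^0$ is supported on $\HH_{1-i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with $F_0$. Let $h_1,\ldots,h_{324}$ be an orthonormal basis of $\HH_0$. Partition $[n]$ into sets $A_1,\ldots,A_{324}$ of size $10$. Choose pairwise disjoint sets $C_1,\ldots,C_{324}\subseteq[n-3]$ of $7$ colors each, which is possible since $7\cdot 324\leq n-3$.

Fix $k\in[324]$. Partition the edges of $K_n$ that are not contained in $A_k$ into $n-10$ stars, centered at the vertices outside $A_k$. There are exactly $n-10$ colors outside $C_k$, and we give one to each star. Write $\gamma_k(e)$ for the color received by $e$. The edges contained in $A_k$ induce a copy of $\KG(10,2)$ in $F_0$. Apply instance~\ref{inst:kg} to this copy, with the colors in $C_k$, with $h=h_k$, and with $\K=\HH_1$. This gives operators $\sigma_{k,e}^c$ for $e\subseteq A_k$ and $c\in C_k$. Note that the same subspace $\K$ serves for every $k$.

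For $c\in[n-3]$, define
$$\rho_e^c=\sum_{k\colon e\not\subseteq A_k,\ \gamma_k(e)=c}h_kh_k^*\quad+\sum_{k\colon e\subseteq A_k,\ c\in C_k}\sigma_{k,e}^c.$$
To check~\ref{proper}, let $e$ and $f$ be disjoint. Take a term of $\rho_e^c$, with index $k$, and a term of $\rho_f^c$, with index $\ell$.
\begin{itemize}
\item If both come from the first sum, then $k\neq\ell$, since a star contains no two disjoint edges. So $h_k\perp h_\ell$.
\item If exactly one comes from the first sum, say the one with index $k$, then $c\notin C_k$ and $c\in C_\ell$. Again $k\neq\ell$, and $h_k$ is orthogonal to $\C h_\ell\oplus\HH_1$.
\item If both come from the second sum, then $c\in C_k\cap C_\ell$. So $k=\ell$, and Lemma~\ref{lem:borrow} applies.
\end{itemize}
In each case, the product of the two terms is zero.

An edge $e$ is contained in at most one $A_k$. Therefore $\sum_{c\in[n-3]}\rho_e^c=\Pi_0+B_e$ with $0\leq B_e\leq\frac23\Pi_1$, where $B_e=0$ if there is no such $k$. The choice $\rho_e^0=\frac23\Pi_1-B_e$ gives~\ref{sum} and~\ref{blank}.

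We turn to $F_1$. Let $g_1,\ldots,g_{54}$ be an orthonormal basis of $\HH_1$, and split $\HH_0$ into pairwise orthogonal subspaces $\K_1,\ldots,\K_{54}$ of dimension $6$. For each $k$, instance~\ref{inst:k4} with $h=g_k$ and $\K=\K_k$ gives operators $\sigma_{k,y}^c$. Set $\rho_y^c=\frac23\sum_k\sigma_{k,y}^c$ for $c\in[3]$. The subspaces $\C g_k\oplus\K_k$ are pairwise orthogonal, so~\ref{proper} holds. Moreover, $\sum_{c\in[3]}\rho_y^c=\frac23\Pi_1+B_y$ with $0\leq B_y\leq\frac23\cdot\frac32\,\Pi_0=\Pi_0$. The choice $\rho_y^0=\Pi_0-B_y$ gives~\ref{sum} and~\ref{blank}.
\end{proof}

\section{Chromatic numbers}\label{sec:chi}

\subsection{The graph $G$}
We encode the rule that a vertex of $F_0$ and a vertex of $F_1$ are never both blank. Consider the {\em palette}
$$P=[n-3]\cup\{p_x\colon x\in V(F)\}\cup\{o\},$$
where $o$ and the $p_x$ are new symbols. Add to $F$ a vertex $s_x$ for each $x\in V(F)$. Join $s_x$ to $x$, and join $s_x$ to $s_y$ whenever $x\in V(F_0)$ and $y\in V(F_1)$. To $x\in V(F_i)$ and to $s_x$, assign the lists
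$$\Lambda(x)=[t_i]\cup\{p_x\}\qquad\text{and}\qquad\Lambda(s_x)=\{p_x,o\}.$$
As in the usual reduction from list coloring to coloring, add a clique with vertex set $P$, and join each vertex $v\notin P$ to all of $P\setminus\Lambda(v)$. The resulting graph is $G$.

\subsection{Proof of Theorem~\ref{thm:chi}}
In a flat coloring of $G$, the clique $P$ need not receive fixed colors, so the lists have to be recovered at the level of operators. This is the purpose of the next lemma.

\begin{lemma}\label{lem:palette}
Let $(M_v^c)$ be a flat coloring of $G$ with $|P|$ colors. Then there are projections $U^c$, one for each color, such that $\sum_cU^c=(n-3)I$ and $M_e^c$ is supported on $\ran U^c$ for every $e\in V(F_0)$.
\end{lemma}

\begin{proof}
Since $P$ is a clique, $\sum_{p\in P}M_p^c\leq I$ for each color $c$. These $|P|$ sums add up to $|P|\,I$, so each of them equals $I$. Multiplying by $M_p^c$ shows that $M_p^c$ is a projection, which we denote by $U_p^c$. For fixed $c$, and also for fixed $p$, these projections sum to $I$ and are thus pairwise orthogonal.

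For $A\subseteq P$, set $U_A^c=\sum_{p\in A}U_p^c$. This is a projection, and $\sum_cU_A^c=|A|\,I$. For every $v\notin P$, the edges from $v$ to $P$ show that $M_v^c$ is supported on $\ran U^c_{\Lambda(v)}$. For $x\in V(F_i)$, define
$$W_x^c=\ran U_{p_x}^c\cap\ker M_{s_x}^c.$$
The operator $M_{s_x}^c$ vanishes on $\ran M_x^c$, because $xs_x$ is an edge. It also vanishes on $\ran U_{[t_i]}^c$, because $\Lambda(s_x)$ is disjoint from $[t_i]$. Hence
\begin{equation}\label{eq:range}
\ran M_x^c\subseteq\ran U_{[t_i]}^c\oplus W_x^c.
\end{equation}
It is therefore enough to prove that $W_e^c=\{0\}$ for every $e\in V(F_0)$ and every $c$, and to take $U^c=U^c_{[n-3]}$. We do this in two steps.

We first show that $W_x^c\perp W_y^{c'}$ whenever $x\in V(F_0)$ and $y\in V(F_1)$, for all colors $c$ and $c'$. Let $w\in W_x^c$, and set $w_d=U_o^dw$ for each color $d$. If $d\neq c$, then $U_{p_x}^dw=0$, and so $M_{s_x}^dw=M_{s_x}^dw_d$. If $d=c$, then both $M_{s_x}^dw$ and $w_d$ are zero. In either case,
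$$\langle w,M_{s_x}^dw\rangle=\langle w_d,M_{s_x}^dw_d\rangle\leq\|w_d\|^2.$$
Summed over $d$, the two ends both give $\|w\|^2$. Equality thus holds for every $d$, which forces $M_{s_x}^dw_d=w_d$. In the same way, for $w'\in W_y^{c'}$, the vector $w'_d=U_o^dw'$ lies in $\ran M_{s_y}^d$. Since $s_xs_y$ is an edge, we get $\langle w,w'\rangle=\sum_d\langle w_d,w'_d\rangle=0$.

We now show that the subspaces $W_y^c$ with $y\in V(F_1)$ span the whole space. Let $z$ be orthogonal to all of them, and set $z_c=U_{[3]}^cz$. By~\eqref{eq:range}, the vector $z-z_c$ is orthogonal to $\ran M_y^c$ for every $y\in V(F_1)$. As $F_1$ is a clique,
$$\sum_{y\in V(F_1)}\langle z,M_y^cz\rangle=\sum_{y\in V(F_1)}\langle z_c,M_y^cz_c\rangle\leq\|z_c\|^2.$$
Summing over $c$ gives $4\|z\|^2\leq 3\|z\|^2$, so $z=0$.

Together, the two steps show that $W_e^c=\{0\}$ for $e\in V(F_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
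We prove that $\chi^*(G)\leq|P|<\chi_{\me}(G)$ and that $\chi(G)\leq|P|+1$.

We build a $\rho$-coloring with color set $P$, in which all unspecified operators are zero. Each $p\in P$ gets the operator $\rho$ in color $p$. Each $x\in V(F_i)$ gets the operator $\rho_x^c$ of Proposition~\ref{prop:partial} in color $c\in[t_i]$, and $\rho_x^0$ in color $p_x$. The vertex $s_x$ gets $\rho\Pi_i$ in color $p_x$, and $\rho\Pi_{1-i}$ in color $o$. At every vertex, the operators sum to $\rho$. Every vertex outside $P$ uses only colors from its list, which takes care of the edges meeting $P$. The edges of $F$ are handled by Item~\ref{proper} of the proposition, and the edges $xs_x$ by Item~\ref{blank}. The ends of an edge $s_xs_y$ share only the color $o$, in which one is supported on $\HH_1$ and the other on $\HH_0$. Thus $\chi^*(G)\leq|P|$.

Suppose for a contradiction that $G$ has a flat coloring $(M_v^c)$ on $\C^D$ with $|P|$ colors. Let $U^c$ be given by Lemma~\ref{lem:palette}. Apply Lemma~\ref{lem:st} to the family $M^c=(M_e^c)_{e\in V(F_0)}$, viewed as acting on $\ran U^c$. We get
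$$Q(M^c)\leq I\otimes U^c+L^c\qquad\text{with}\qquad\rk L^c\leq\rk U^c.$$
We have $\sum_c\rk U^c=\sum_c\tr U^c=(n-3)D<nD$, so some unit vector $\xi\in\C^n\otimes\C^D$ lies in the kernel of every $L^c$. By~\eqref{eq:Kn},
$$n-2\leq\sum_c\langle\xi,Q(M^c)\xi\rangle\leq\sum_c\langle\xi,(I\otimes U^c)\xi\rangle=n-3,$$
which is absurd. Thus $\chi_{\me}(G)>|P|$.

Finally, give each $p\in P$ the color $p$ and each $s_x$ the color $p_x$. Since $\chi(F_i)\leq t_i+1$, each $F_i$ can be colored with $[t_i]$ and one new color, the same for both. This is a proper coloring of $G$ with $|P|+1$ colors.
\end{proof}

\section{Zero-error capacity}\label{sec:alpha}

\subsection{The graph $\Gamma$}
The vertices of $\Gamma$ are the pairs $(x,c)$ with $x\in V(F_i)$ and $c\in\{0\}\cup[t_i]$, for $i\in\{0,1\}$. There are three kinds of edges.
\begin{itemize}
\item For each $x$, the vertices $(x,c)$ form a clique, which we call a {\em cell}.
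\item The vertices $(x,c)$ and $(y,c)$ are adjacent if $xy$ is an edge of $F$ and $c\neq 0$.
\item The vertices $(x,0)$ and $(y,0)$ are adjacent if $x\in V(F_0)$ and $y\in V(F_1)$.
\end{itemize}
Edges of the last two kinds are called {\em crossing}. The number of cells is $m=\binom n2+4$.

The next proposition says that a flat assignment of operators to the cells cannot even come close to respecting the crossing edges.

\begin{proposition}\label{prop:robust}
Let $M^u\geq 0$, for $u\in V(\Gamma)$, be operators on $\C^D$ such that $\Delta_x=I-\sum_cM^{(x,c)}$ is positive semidefinite for every $x\in V(F)$. Set
$$\eta=\frac1D\bigg(\sum_x\tr\Delta_x+\sum_{(u,v)}\tr(M^uM^v)\bigg),$$
where $(u,v)$ ranges over the ordered pairs forming a crossing edge. Then $\eta\geq 1/(9n^4)$.
\end{proposition}

\begin{proof}
We may assume that $\eta\leq 1$. Write $M_x^c$ for $M^{(x,c)}$.

For $c\in[3]$, Lemma~\ref{lem:clique} gives $\sum_{y\in V(F_1)}M_y^c\leq I+E_c$ with $\tr E_c\leq 2D\sqrt\eta$. The operators $M_y^c$ and $\Delta_y$, over the four cells of $F_1$, add up to $4I$. Hence
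$$I\leq\sum_{y\in V(F_1)}(M_y^0+\Delta_y)+\sum_{c\in[3]}E_c.$$
Let $e\in V(F_0)$. Multiply by $M_e^0$, take the trace, and use $M_e^0\leq I$. Since $(e,0)$ is joined to every $(y,0)$ by a crossing edge, we obtain
\begin{equation}\label{eq:blank}
\tr M_e^0\leq D\eta+6D\sqrt\eta\leq 7D\sqrt\eta.
\end{equation}

For $c\in[n-3]$, apply Lemma~\ref{lem:st} to $M^c=(M_e^c)_{e\in V(F_0)}$. It gives $Q(M^c)\leq I+L^c+E^c$ with $\rk L^c\leq D$ and $\tr E^c\leq Dn\sqrt\eta$. By~\eqref{eq:Kn},
$$(n-2)I\leq(n-3)I+\sum_{c\in[n-3]}(L^c+E^c)+\sum_{e\in V(F_0)}b_eb_e^{\mathsf T}\otimes(M_e^0+\Delta_e).$$
The common kernel of the $L^c$ has dimension at least $nD-(n-3)D=3D$. Restrict the inequality to this kernel and take the trace. With~\eqref{eq:blank}, we get
$$3D\leq\sum_c\tr E^c+2\sum_e\tr(M_e^0+\Delta_e)\leq D\big(n^2\sqrt\eta+7n^2\sqrt\eta+2\eta\big)\leq 9Dn^2\sqrt\eta,$$
and the result follows.
\end{proof}

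\subsection{Proof of Theorem~\ref{thm:alpha}}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
The graph $r\Gamma$ has $rm$ cells, and we use one message for each. The message attached to a copy of the cell of $x$ puts the operator $\rho_x^c$ of Proposition~\ref{prop:partial} on the vertex $(x,c)$ of that copy, and zero on all other vertices. Distinct messages use distinct cells, so only crossing edges need checking. Items~\ref{proper} and~\ref{blank} of the proposition handle the two kinds. Thus $\alpha^*(r\Gamma)\geq rm$.

Consider now a flat code $(M_j^u)$ on $\C^D$ for $r\Gamma$, with $N$ messages. We must not assume that a message stays in one cell. For a vertex $u$, a message $j$, and a cell $X$, set
$$M^u=\sum_jM_j^u,\qquad S_{j,X}=\sum_{u\in X}M_j^u,\qquad S_X=\sum_jS_{j,X}=\sum_{u\in X}M^u.$$
We have $\sum_XS_{j,X}=I$ for every $j$. A cell is a clique, so $S_{j,X}S_{k,X}=0$ for $j\neq k$. It follows that $S_X\leq I$ and that $S_X^2=\sum_jS_{j,X}^2$. Moreover,
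\begin{equation}\label{eq:missing}
\sum_X\tr(I-S_X)=(rm-N)D.
\end{equation}
If $u$ and $v$ are adjacent, then $\tr(M^uM^v)=\sum_j\tr(M_j^uM_j^v)$. Summing over the ordered pairs that form a crossing edge, we get
\begin{align*}
\sum_{(u,v)}\tr(M^uM^v)&\leq\sum_j\sum_{X\neq Y}\tr(S_{j,X}S_{j,Y})=\sum_j\sum_X\tr(S_{j,X}-S_{j,X}^2)\\
&=\sum_X\tr\big(S_X(I-S_X)\big)\leq(rm-N)D.
\end{align*}

In each of the $r$ copies of $\Gamma$, the operators $M^u$ satisfy the hypothesis of Proposition~\ref{prop:robust}. By~\eqref{eq:missing} and the last inequality, the $r$ values of $\eta$ add up to at most $2(rm-N)$. Hence $rm-N\geq r/(18n^4)$. Since $m\leq n^2/2$ and $9n^6<10^{23}$, we conclude that
$$N\leq\Big(1-\frac1{9n^6}\Big)rm\leq(1-10^{-23})\,\alpha^*(r\Gamma).\qedhere$$
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection{Nonlocal games}
Man\v{c}inska~\cite{Ma} asked whether a nonlocal game that entangled players can win with certainty can always be won with a maximally entangled state, and she proved this for a large class of games. Games are more flexible than channels, and we claim no priority for a counterexample to this broader question. One follows at once from Section~\ref{sec:alpha}.

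\begin{corollary}
There is a two-player game that has a perfect strategy with a state of local dimension $378$, but no perfect strategy with a maximally entangled state.
\end{corollary}

\begin{proof}
Alice receives a cell of $\Gamma$ and returns one of its vertices. Bob receives a crossing edge and returns one of its ends. All pairs of questions occur, and the players lose exactly when they return the same vertex.

For $u=(x,c)$, write $\rho^u=\rho_x^c$. Let the players share the normalization of $\sum_k\sqrt{\lambda_k}\,f_k\otimes f_k$, where the $f_k$ form an orthonormal eigenbasis of $\rho$ with eigenvalues $\lambda_k$. Alice measures with the transposes, in this basis, of the operators $\rho^{-1/2}\rho^u\rho^{-1/2}$ of her cell. If she obtains $u$, then Bob's state is proportional to $\rho^u$. Given an edge $uv$, Bob tests whether his state lies in $\ran\rho^u$. He returns $v$ if it does and $u$ otherwise. Since $\rho^u\rho^v=0$, they never lose.

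Suppose that there is a perfect strategy with a maximally entangled state. Let $M^u$ be the transposes of Alice's measurement operators, and let $B_u+B_v=I$ be Bob's measurement for the edge $uv$. Then $\tr(M^uB_u)=\tr(M^vB_v)=0$, and so $M^uM^v=M^u(B_u+B_v)M^v=0$. This means that $\eta=0$ in Proposition~\ref{prop:robust}, which is impossible.
\end{proof}

\subsection{Almost flat states}
In Theorem~\ref{thm:chi}, the two eigenvalues of $\rho$ can be made arbitrarily close. For $q\geq 3$, take
$$F_1=K_{q+1},\quad t_1=q,\quad\dim\HH_0=54q(q-1),\quad n=10\dim\HH_0,\quad\rho=\Pi_0+\Big(1-\frac1q\Big)\Pi_1.$$
Lemma~\ref{lem:borrow} applies to $K_{q+1}$ with $d=\theta=t=q$, and instance~\ref{inst:kg} still fits because $1-1/q\geq 2/3$. The proofs of Proposition~\ref{prop:partial} and of Theorem~\ref{thm:chi} go through with these values.

\subsection{Open questions}
Our results concern a single use of the channel. We do not know whether maximally entangled states always achieve the asymptotic capacity, i.e., whether $\alpha^*$ and $\alpha_{\me}$ have the same growth rate on strong powers. We do not know either whether the ratio $\alpha^*/\alpha_{\me}$ is bounded. Finally, the proof of Proposition~\ref{prop:kneser} uses flatness, and it would be interesting to decide whether $\chi^*(\KG(n,2))=n-2$ for all $n$.

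\end{document}
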